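# On the characterization of confocal quadrics by factorization. How many coordinates are needed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko, Schief, Suris and Techter characterized confocal coordinates in $\mathbb R^N$, smooth and discrete, as orthogonal systems in which all $N$ Cartesian coordinates are products of functions of one variable. We determine how many such coordinates are needed when $N\ge3$. In the smooth case one is enough, apart from warped products, which we describe. In the discrete case two are enough, under non-degeneracy and sign conditions, and one is not. We also classify, without restrictions on the factors, the orthogonal systems in which every coordinate is a product or a sum. These are exactly the separable systems of Kalnins and Miller and their discrete analogs.

## 1. Introduction

Confocal quadrics provide the best known curvilinear coordinates of Euclidean space. Since Lamé and Jacobi they have served to separate variables in the Laplace and Hamilton–Jacobi equations. General orthogonal coordinate systems in $\mathbb R^N$ depend on $N(N-1)/2$ functions of two variables, and it is an old problem to find simple properties that single out the confocal ones. Darboux [7] classified the triply orthogonal systems with isothermic coordinate surfaces. The systems admitting separation of variables were listed by Eisenhart [8] for $N=3$ and by Kalnins and Miller [10] for all $N$. See [14] for the moduli in the spherical case and [5] for indefinite metrics.

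Let us call a function a *product* if it has the form $f_1(s_1)\cdots f_N(s_N)$, and a *sum* if it has the form $f_1(s_1)+\dots+f_N(s_N)$. Bobenko, Schief, Suris and Techter [4, Theorem 3.1] arrived at confocal quadrics by assuming that **all** $N$ Cartesian coordinates of an orthogonal system are products, with non-vanishing factors and derivatives. They also gave a discrete counterpart [4, Theorem 5.2]. It uses the orthogonality of dual lattices from their paper [3], which starts from the discrete Euler–Poisson–Darboux system of [11]. These nets have since been applied to deformations of ellipsoids [9] and have motivated the theory of binets [1, 2]. We know of no later work that weakens the hypotheses of the two theorems. We weaken them here in two directions.

The first concerns the number of factorizing coordinates. In Section 3 we prove that for $N\ge3$ **a single coordinate** forces confocality, provided that at one point no principal curvature of the coordinate hypersurfaces vanishes (Theorem 3.1). Theorem 3.4 describes all exceptions when this proviso is dropped. In the discrete setting of Section 4 the answer is different. **Two coordinates** suffice, under non-degeneracy conditions and a sign condition at one place (Theorem 5.1). **One does not**, in any dimension $N\ge3$ (Theorem 6.1).

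The second direction concerns degenerate systems, which were left aside in [4]. In Section 7 we classify the smooth and discrete orthogonal nets whose coordinates are products or sums, assuming non-degeneracy at one point only (Theorem 7.1). This yields an elementary characterization of all separable orthogonal coordinates and a discretization of each of them. It also shows that one case has to be added to the two theorems of [4].

## 2. Classical confocal coordinates

For distinct real numbers $a_1,\dots,a_r$ and variables $u_1,\dots,u_d$ put
$$E_0=\sum_i u_i+\sum_k a_k,\qquad E_k=\frac{\prod_{i}(u_i+a_k)}{\prod_{l\ne k}(a_k-a_l)},\quad k=1,\dots,r .$$
Decomposition into partial fractions gives
$$\frac{\prod_i(\lambda-u_i)}{\prod_k(\lambda+a_k)}=\begin{cases}\sum_k E_k/(\lambda+a_k),& d=r-1,\\ 1-\sum_k E_k/(\lambda+a_k),& d=r,\\ \lambda-E_0+\sum_k E_k/(\lambda+a_k),& d=r+1.\end{cases}\tag{2.1}$$
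With $d=N$, there are three classical coordinate systems:

- *spherical*, on the unit sphere $S^N$: $r=N+1$ and $x_k^2=E_k$;
- *central*, in $\mathbb R^N$: $r=N$ and $x_k^2=E_k$;
- *parabolic*, in $\mathbb R^N$: $r=N-1$, $x_k^2=-E_k$ and $2x_N=E_0$.

Setting $\lambda=u_i$ in (2.1) shows that the coordinate hypersurfaces belong to one confocal family of quadrics. Divided differences and derivatives of (2.1) at the points $u_i$ give the metric
$$\sum_{i=1}^N\frac{\prod_{j\ne i}(u_i-u_j)}{4\,\mathcal P(u_i)}\,du_i^2 .\tag{2.2}$$
Here $\mathcal P(u)=\prod_k(u+a_k)$ in $\mathbb R^N$ and $\mathcal P(u)=-\prod_k(u+a_k)$ on $S^N$. We call a coordinate system *confocal* if it arises from one of these by an isometry and a re-parametrization $u_i=u_i(s_i)$.

**Lemma 2.1.** *Let a coordinate system in $\mathbb R^N$, defined on a box, have the metric (2.2) with a polynomial $\mathcal P$ of degree at most $N$. Then it is confocal: central if $\deg\mathcal P=N$, and parabolic otherwise. The same conclusion holds on $S^N$, with the spherical system, if $\mathcal P=-u^{N+1}+\dots$.*

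*Proof.* Let $u_1<\dots<u_N$. Positivity of the metric means that $\mathcal P(u_i)$ has the sign $(-1)^{N-i}$. Thus $\mathcal P$ has a root between any two consecutive $u_i$, and in the Euclidean case $\deg\mathcal P\ge N-1$.

If the degree is $N-1$, the leading coefficient is positive. Rescaling all $u_i$ by $c$ multiplies the leading coefficient by $c^{\deg\mathcal P-N-1}$, so in both Euclidean cases we can make $\mathcal P$ monic. The signs of $\mathcal P$ at $\pm\infty$ now show, in all three cases, that its roots $-a_k$ are real and simple and interlace the $u_i$.

Hence the above formulas for $x_k^2$ are positive, and they define a confocal system with the given metric. Two local isometries from a box to $\mathbb R^N$, or to $S^N$, differ by an isometry of the target. ∎

## 3. Characterization of confocal coordinate systems by one coordinate

Let $x:U\to\mathbb R^N$ be a smooth orthogonal coordinate system on an open box. Put $H_i=|\partial_ix|>0$ and $A_{ij}=\partial_j\log H_i$ for $i\neq j$. For distinct indices we have the classical equations of Dupin and Lamé [7]:
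$$\partial_i\partial_jx=A_{ij}\partial_ix+A_{ji}\partial_jx,\qquad \partial_lA_{ij}=A_{ij}A_{jl}+A_{il}A_{lj}-A_{ij}A_{il}.\tag{3.1}$$
Up to sign, the principal curvatures of the hypersurface $s_j=\mathrm{const}$ are the quantities $A_{ij}/H_j$.

**Theorem 3.1.** *Let $N\ge3$, and let an orthogonal coordinate system $x:U\to\mathbb R^N$ satisfy two conditions:*

*i) the coordinate $x_1$ is a product or a sum, and $\partial_ix_1\ne0$ on $U$ for all $i$;*

*ii) at some point, no principal curvature of the $N$ coordinate hypersurfaces vanishes.*

*Then $x$ is confocal. If $x_1$ is a sum, then $x$ is parabolic.*

*Proof.* After a re-parametrization, either $|x_1|=e^{s_1+\dots+s_N}$, and we put $\epsilon=1$, or $x_1=s_1+\dots+s_N$, and we put $\epsilon=0$. All $\partial_ix_1$ are then equal, and $\partial_i\partial_jx_1=\epsilon\,\partial_ix_1$.

Let $w_i=(\partial_ix_1/H_i)^2>0$ be the squared direction cosines of the $x_1$-axis. The first component of Dupin's equation gives the first of the relations
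$$A_{ij}+A_{ji}=\epsilon,\qquad \partial_jw_i=2A_{ji}w_i\quad(j\neq i),\qquad \sum_i w_i=1,\tag{3.2}$$
and the second follows from it. The next two lemmas do not use ii).

**Lemma 3.2.** *The function $A_{ij}$ depends only on $s_i,s_j$. For distinct indices,*
$$A_{ij}A_{il}=A_{ij}A_{jl}+A_{il}A_{lj},\tag{3.3}$$
$$(\partial_jA_{lj}-2A_{jl}A_{lj})\,w_j+(\partial_lA_{jl}-2A_{jl}A_{lj})\,w_l=0.\tag{3.4}$$

*Proof.* The expression $\partial_lA_{ij}=\partial_l\partial_j\log H_i$ is symmetric in $j,l$. By (3.2) it is skew-symmetric in $i,j$. Therefore it vanishes, and Lamé's equation becomes (3.3).

Next, expand $\partial_j\partial_l\sum_iw_i=0$, using (3.2) and its consequence $\partial_jw_j=-2\sum_{i\ne j}A_{ji}w_i$. The terms containing $w_j$ and $w_l$ add up to twice the left-hand side of (3.4). For $i\ne j,l$, the coefficient of $w_i$ is
$$4(A_{li}A_{ji}-A_{lj}A_{ji}-A_{jl}A_{li}).$$
It vanishes, because (3.3) and (3.2) give
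$$A_{lj}A_{ji}=A_{li}(A_{lj}-A_{ij})=A_{li}(A_{ji}-A_{jl}).\qquad∎$$

Relation (3.3) is familiar from the theory of Stäckel systems [8, 10]. The rigidity comes from combining it with (3.4).

**Lemma 3.3.** *Let $C$ be a set of at least three indices such that, on some box, $A_{ij}\ne0$ for all distinct $i,j\in C$. Then on this box there are pairwise distinct functions $z_i(s_i)$, $i\in C$, with*
$$A_{ij}=\frac{\gamma_i}{z_j-z_i},\qquad z_i'=2\gamma_i\neq0,\qquad\text{where }\ \gamma_i=\begin{cases}1,&\epsilon=0,\\-z_i,&\epsilon=1.\end{cases}$$

*Proof.* For $\epsilon=0$ put $\mu_{ij}=1/A_{ij}=-\mu_{ji}$. Then (3.3) reads $\mu_{il}=\mu_{ij}+\mu_{jl}$. At a base point $s^0$ write $\mu_{ij}=z_j^0-z_i^0$, and set
$$z_i(s_i)=z_l^0+\mu_{li}(s_l^0,s_i).$$
This does not depend on the choice of $l\in C\setminus\{i\}$. Choosing $l$ different from $i$ and $j$, we find $\mu_{ij}=z_j-z_i$.

For $\epsilon=1$ put $\mu_{ij}=-A_{ji}/A_{ij}$. Then (3.3) reads $\mu_{il}=\mu_{ij}\mu_{jl}$, and the same argument gives $\mu_{ij}=z_j/z_i$. In both cases $A_{ij}$ has the stated form.

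Consequently,
$$\partial_jA_{lj}-2A_{jl}A_{lj}=\frac{\gamma_l(2\gamma_j-z_j')}{(z_j-z_l)^2}.$$
Thus (3.4) says that the functions $\theta_j=(2-z_j'/\gamma_j)w_j$ satisfy $\theta_j+\theta_l=0$ for all distinct $j,l\in C$. Since $|C|\ge3$, they all vanish. ∎

We return to the theorem. By ii), the open set $V\subset U$ on which all $A_{ij}\ne0$ is non-empty. By Lemma 3.3, on each component of $V$ the function $1/A_{ij}$ equals $2(s_j-s_i)+c_{ij}$ or $1-c_{ij}e^{2(s_i-s_j)}$, with constants $c_{ij}$. So no $A_{ij}$ can tend to zero at a boundary point of the component inside $U$. Hence $V=U$.

We take the $z_i$ as coordinates. Then (3.2) becomes $\partial w_i/\partial z_j=w_i/(z_i-z_j)$ for $j\ne i$. Consider the monic polynomial
$$Q(\lambda)=\sum_iw_i\prod_{l\ne i}(\lambda-z_l),\qquad Q(z_i)=w_i\prod_{l\ne i}(z_i-z_l).\tag{3.5}$$
Its derivative with respect to $z_j$ has degree at most $N-2$ and vanishes at the $N-1$ points $z_i$, $i\ne j$. So $Q$ has constant coefficients.

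It remains to insert (3.5) into $H_i^2=(\partial_ix_1)^2/w_i$. For $\epsilon=0$ we have $2x_1=\sum z_i+\mathrm{const}$, and we obtain (2.2) with $u_i=z_i$ and $\mathcal P=Q$. For $\epsilon=1$ put $u_i=1/z_i$. Then $x_1^2=\kappa\prod u_i$ with a constant $\kappa\neq0$, and we obtain (2.2) with
$$\mathcal P(u)=(-1)^{N-1}\kappa^{-1}u^NQ(1/u).\tag{3.6}$$
Lemma 2.1 completes the proof. ∎

Without condition ii), the system is assembled from lower-dimensional blocks, and only blocks of dimension at most two escape confocality.

**Theorem 3.4.** *Let $x$ satisfy condition i) of Theorem 3.1. Near every point of an open dense subset of $U$, the variables split into groups $C_1,\dots,C_r$ such that, up to a Euclidean motion, the following holds.*

*a) If $x_1$ is a sum, then $x$ is a Cartesian product of orthogonal systems depending on these groups. Each factor has a Cartesian coordinate which is a sum.*

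*b) If $x_1$ is a product, then*
$$x=\big(y^{(1)},\ \rho_1y^{(2)},\ \dots,\ \rho_1\cdots\rho_{r-1}y^{(r)},\ \rho_1\cdots\rho_r\big),$$
*with last entry $|x_1|$. Here $(y^{(\nu)},\rho_\nu)$ is an orthogonal coordinate system in the variables $C_\nu$, in a Euclidean space for $\nu=1$ and on a unit sphere for $\nu\ge2$. Each $\rho_\nu$ is a product.*

*In both cases every block of dimension at least three is confocal.*

*Proof.* Near each point of an open dense set, every $A_{ij}$ vanishes either identically or nowhere. By (3.3), $A_{ij}A_{jl}\ne0$ implies $A_{il}\ne0$ for $i\neq l$. So the condition "$i=j$ or $A_{ij}A_{ji}\ne0$" is an equivalence relation. Let $C_\nu$ be its classes.

a) For $i,j$ in different classes, $A_{ij}=A_{ji}=0$, and therefore $\partial_i\partial_jx=0$. Thus $x$ is a sum of maps which depend on single classes and take values in mutually orthogonal affine subspaces. The first component of each map is a sum. Theorem 3.1 applies to the factors of dimension at least three.

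b) Since $A_{ij}+A_{ji}=1$, we can number the classes so that $A_{ij}=1$ and $A_{ji}=0$ whenever the class of $j$ precedes that of $i$. Put $\rho_\nu=\exp\sum_{j\in C_\nu}s_j$; constant factors in the $\rho_\nu$ will be adjusted freely. For $r\ge2$ we split off the last class by the standard argument for warped products (cf. [13]).

Let $\rho=\rho_1\cdots\rho_{r-1}$. For $i\in C_r$ and $j\notin C_r$ we have $\partial_j\partial_ix=\partial_ix$. Hence $x=y+\rho\,\omega$, where $\omega$ depends only on the variables of $C_r$, and $y$ only on the others. Orthogonality reads
$$\langle\omega+\rho^{-1}\partial_jy,\ \partial_i\omega\rangle=0.$$
Let $W$ be the span of all values of the $\partial_i\omega$. Adding a constant vector to $\omega$, and changing $y$ accordingly, we achieve $\omega\perp\partial_i\omega$ and $\omega\in W$. Then $\partial_jy\perp W$. After a translation and a rescaling of $\rho$, we have $y\in W^\perp$ and $|\omega|=1$.

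The map $(y,\rho)$ into $W^\perp\times\mathbb R$ and the map $\omega$ into the unit sphere of $W$ are immersions with orthogonal coordinate lines. By counting dimensions, both are coordinate systems. Since $|x_1|=\rho\rho_r$ and $y,\rho$ are independent, the $x_1$-axis lies in $W$, and $\rho_r$ is the corresponding coordinate of $\omega$. The system $(y,\rho)$ has the product coordinate $\rho$ and the classes $C_1,\dots,C_{r-1}$. Induction gives the stated form.

The first block is covered by Theorem 3.1. Let $\omega$ be a spherical block with variables $s_1,\dots,s_d$, $d\ge3$. The cone $e^{s_0}\omega$ is an orthogonal system in $\mathbb R^{d+1}$ with the product coordinate $e^{s_0}\rho_\nu$. For this system $A_{i0}=1$, $A_{0i}=0$ and $w_0=\rho_\nu^2$.

Lemma 3.3 provides $z_1,\dots,z_d$, and we put $z_0=0$. Then $\partial w_i/\partial z_j=w_i/(z_i-z_j)$ holds for $i=0$ as well. So the polynomial (3.5), formed with $i=0,\dots,d$, is again constant. With $u_i=1/z_i$ and $\rho_\nu^2=\kappa u_1\cdots u_d$, the metric of $\omega$ is (2.2) with
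$$\mathcal P(u)=(-1)^{d-1}\kappa^{-1}u^{d+1}Q(1/u).$$
Since $Q(0)=(-1)^dw_0z_1\cdots z_d=(-1)^d\kappa$, the leading coefficient is $-1$. Lemma 2.1 applies. ∎

**Remark 3.5.** Two-dimensional blocks are indeed flexible. Put $x_1=e^{s_1+s_2}$ and $dx_2=x_1(-\tau\,ds_1+\tau^{-1}ds_2)$. This defines an orthogonal system as soon as
$$\partial_2(x_1\tau)+\partial_1(x_1/\tau)=0.$$
This first-order equation is locally solvable with arbitrary non-vanishing data $\tau(s_1,0)$, so the coordinate line $s_2=0$ need not be a conic. Thus Theorem 3.1 fails for $N=2$. Taking such a system as the first block in b) shows that condition ii) cannot be omitted for any $N\ge3$.

**Remark 3.6.** Suppose that $\partial_ix_1\ne0$ for $i\in J$ and $\partial_jx_1\equiv0$ for $j\notin J$. Then (3.1) gives $A_{ij}=0$ for these $i,j$. The submanifolds on which only the variables of $J$ vary are therefore totally geodesic. They are open parts of affine subspaces parallel to the $x_1$-axis, and our theorems apply inside each of them.

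## 4. Discrete orthogonality

Let $\mathcal U=\mathcal I_1\times\dots\times\mathcal I_N$, where each $\mathcal I_i$ consists of consecutive elements of $\frac12\mathbb Z$. A vertex $n$ is *interior* if no $n_i$ is an endpoint of $\mathcal I_i$. Two edges $[n,n+e_i]$ and $[n^*,n^*+e_j]$ are *dual* if $n^*=n+\frac12\sigma$ with $\sigma\in\{\pm1\}^N$, $\sigma_i=1$ and $\sigma_j=-1$. Following [3, 4], a net $x$ is *orthogonal* if the images of any two dual edges are orthogonal.

This condition couples only pairs of dual sublattices, such as
$$\mathcal V=\mathcal U\cap\mathbb Z^N,\qquad \mathcal V^*=\mathcal U\cap(\mathbb Z+\tfrac12)^N.$$
It is preserved if we apply $x\mapsto Mx+b$ on $\mathcal V$ and $x\mapsto\mu M^{-T}x+b^*$ on $\mathcal V^*$. Thus discrete rigidity can only be expected up to affine maps.

A *corner* is a pair of interior vertices $n\in\mathcal V$ and $n^*=n+\frac12\sigma\in\mathcal V^*$. It is determined by its midpoint $m$, with $m_i\in\frac12\mathbb Z+\frac14$. It carries the vectors
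$$v_i=x(n+\sigma_ie_i)-x(n),\qquad v_i^*=x(n^*-\sigma_ie_i)-x(n^*),$$
and $\langle v_i,v_j^*\rangle=0$ for $i\ne j$. The net is *regular* if $\langle v_i,v_i^*\rangle\ne0$ at all corners, that is, if both systems of vectors are bases.

If their first components do not vanish, we normalize these vectors and introduce the discrete squared direction cosines:
$$t_i=\frac{v_i}{\langle v_i,e_1\rangle},\qquad t_i^*=\frac{v_i^*}{\langle v_i^*,e_1\rangle},\qquad w_i=\frac1{\langle t_i,t_i^*\rangle}.$$
Then every vector $a$ satisfies
$$a=\sum_iw_i\langle a,t_i^*\rangle\,t_i=\sum_iw_i\langle a,t_i\rangle\,t_i^* .\tag{4.1}$$
A *step* in direction $j$ changes $m_j$ by $\pm\frac12$. It is *primal* if it moves $n$ and keeps $n^*$, and *dual* if it moves $n^*$ and keeps $n$.

Given sequences $u_i$ on $\frac12\mathbb Z+\frac14$, evaluate the $E_k$ at $u_i=u_i(m_i)$. The central *discrete confocal systems* of [4] are the nets with product coordinates satisfying
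$$x_k(n)x_k(n^*)=E_k.$$
Their parabolic analogs satisfy $x_k(n)x_k(n^*)=-E_k$ for $k<N$ and $x_N(n)+x_N(n^*)=E_0$, where $x_N$ is a sum. If $u_i+a_k\neq0$, such nets are obtained by solving the recursions
$$f(n_i)f(n_i+\tfrac12)=u_i(n_i+\tfrac14)+a_k,\qquad f(n_i)+f(n_i+\tfrac12)=u_i(n_i+\tfrac14)$$
and inserting the appropriate constants.

Put $\delta_i=u_i(m_i+\frac12\sigma_i)-u_i(m_i)$ and $\delta_i^*=u_i(m_i-\frac12\sigma_i)-u_i(m_i)$. Then
$$\langle v_i,e_k\rangle=\frac{\delta_i\,x_k(n)}{u_i+a_k}\ \text{ for a product},\qquad \langle v_i,e_N\rangle=\delta_i\ \text{ for the sum},\tag{4.2}$$
and similarly for $v_i^*$. By (2.1), these nets are orthogonal, and
$$\langle v_i,v_i^*\rangle=\delta_i\delta_i^*\,\frac{\prod_{j\ne i}(u_i-u_j)}{\prod_k(u_i+a_k)}.\tag{4.3}$$

## 5. Characterization of discrete confocal coordinate systems by two coordinates

**Theorem 5.1.** *Let $N\ge3$, and let each $\mathcal I_i$ have at least seven elements. Let a regular orthogonal net $x:\mathcal V\cup\mathcal V^*\to\mathbb R^N$ satisfy two conditions:*

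*i) $x_k(n)=\prod_if_i^k(n_i)$ for $k=1,2$, with nowhere vanishing factors, and each of $f_i^1$, $f_i^2$, $f_i^1/f_i^2$ takes different values at $n_i$ and $n_i+1$;*

*ii) at some corner all $w_i$ are positive.*

*Then there are a discrete confocal system $\hat x$, an invertible matrix $M$ and a vector $b$ such that $x=M\hat x+b$ on the interior vertices of $\mathcal V$. The edges between interior vertices of $\mathcal V^*$ are parallel to those of $M^{-T}\hat x$. The same holds with $\mathcal V$ and $\mathcal V^*$ interchanged.*

*Proof.* At a corner put
$$p_i=\frac{f_i^1(n_i+\sigma_i)}{f_i^1(n_i)}-1,\qquad q_i=\frac{f_i^2(n_i+\sigma_i)}{f_i^2(n_i)}-1,\qquad z_i=\frac{p_i}{q_i},$$
and define $z_i^*$ in the same way from $n^*$ and $-\sigma$. The numbers $z_i,z_i^*$ depend on $m_i$ only. By i), they differ from $0$ and $1$. We have $\langle t_i,e_2\rangle=x_2(n)/(x_1(n)z_i)$, and similarly for $t_i^*$. Thus (4.1), with $a=e_1$ and $a=e_2$, gives
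$$\sum_iw_i=1,\qquad\sum_i\frac{w_i}{z_i}=\sum_i\frac{w_i}{z_i^*}=0,\qquad\sum_i\frac{w_i}{z_iz_i^*}=\frac{x_1(n)x_1(n^*)}{x_2(n)x_2(n^*)}.\tag{5.1}$$
The next two lemmas do not use ii). Primes denote values after a step.

**Lemma 5.2.** *At each corner the $z_i$ are pairwise distinct. In a primal step in direction $j$ we have $z_j'\ne z_j$ and $t_j'=t_j$, and $x_1(n)$ is multiplied by $(z_j-1)/(z_j'-1)$. For $i\ne j$,*
$$t_i'=\frac{z_i-z_j'}{z_i-z_j}\,t_i+\frac{z_j'-z_j}{z_i-z_j}\,t_j,\qquad w_i'=\frac{z_i-z_j}{z_i-z_j'}\,w_i.\tag{5.2}$$
*The same statements hold for $z^*$, $t^*$, $x_1(n^*)$ and dual steps.*

*Proof.* The step reverses $v_j$, so $t_j'=t_j$. Moreover, $p_j'=-p_j/(1+p_j)$ and $q_j'=-q_j/(1+q_j)$. Hence
$$z_j'=z_j\,\frac{1+q_j}{1+p_j}\ne z_j,\qquad z_j'-1=\frac{z_j-1}{1+p_j}.$$
So $x_1(n)$ changes as stated, and $x_2(n)/x_1(n)$ is multiplied by $z_j'/z_j$.

The edge $v_i'$ is orthogonal to all $v_l^*$ with $l\ne i,j$. Therefore $t_i'=\kappa t_i+(1-\kappa)t_j$ for some $\kappa$. The second component of this equation gives
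$$z_i-z_j'=\kappa(z_i-z_j).$$
In particular $z_i\ne z_j$, since otherwise $z_j'=z_j$. Up to this point we have not needed the vertex $n+\sigma_je_j$ to be interior, so $z_i\neq z_j$ holds at every corner. Finally, $t_i^*$ is unchanged by the step, and so $1/w_i'=\kappa/w_i$. ∎

As in the smooth case we use the polynomial $Q$ from (3.5), now together with a companion:
$$Q(\lambda)=\sum_iw_i\prod_{l\ne i}(\lambda-z_l),\qquad\tilde Q(\lambda)=\sum_i\frac{w_i}{z_i^*}\prod_{l\ne i}(\lambda-z_l).$$

**Lemma 5.3.** *There is a constant $c$ such that $z_i^*=cz_i$ for all $i$ and at all corners. The polynomial $Q$ is the same at all corners.*

*Proof.* By (5.1), $Q$ is monic of degree $N-1$, $\deg\tilde Q\le N-2$, and $Q(0)=0\ne\tilde Q(0)$. Also,
$$Q(z_i)=w_i\prod_{l\ne i}(z_i-z_l)=z_i^*\,\tilde Q(z_i)\ne0.\tag{5.3}$$
By (5.2), a primal step in direction $j$ preserves these values for all $i\ne j$. It therefore preserves $Q$ and $\tilde Q$, so both polynomials depend only on $n^*$.

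Choose $n^*\in\mathcal V^*$ such that, for all $i$, the four numbers $n_i^*-\frac12,\ n_i^*,\ n_i^*+\frac12,\ n_i^*+1$ are interior to $\mathcal I_i$. Let $Q,\tilde Q$ belong to $n^*$, and let $Q_j,\tilde Q_j$ belong to $n^*+e_j$. Denote by $\alpha_j,\beta_j$ the values of $z_j$ at $n_j^*+\frac14$ and $n_j^*+\frac34$, and by $\alpha_j^*,\beta_j^*$ those of $z_j^*$. By Lemma 5.2, $\alpha_j^*\ne\beta_j^*$, and $\beta_1^*,\dots,\beta_N^*$ are pairwise distinct.

Fix $j$. The $2N-2$ *nodes* $\lambda=z_i(n_i^*\pm\frac14)$, $i\ne j$, are distinct. Let $\lambda^*$ be the corresponding value of $z_i^*$. At each node, (5.3) and the rule for dual steps give
$$\frac{Q(\lambda)}{\tilde Q(\lambda)}=\frac{Q_j(\lambda)}{\tilde Q_j(\lambda)}=\lambda^*,\qquad \frac{Q_j(\lambda)}{Q(\lambda)}=\frac{\lambda-\beta_j}{\lambda-\alpha_j}\cdot\frac{\lambda^*-\alpha_j^*}{\lambda^*-\beta_j^*}.$$
Hence the relations
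$$Q\tilde Q_j=Q_j\tilde Q,\qquad(\lambda-\alpha_j)(Q_j-\beta_j^*\tilde Q_j)=(\lambda-\beta_j)(Q-\alpha_j^*\tilde Q)\tag{5.4}$$
hold at all nodes. Their degrees are at most $2N-3$ and $N$, respectively. Both are less than $2N-2$, so (5.4) holds identically.

Write $Q=GB$ and $\tilde Q=GD$, with $B,D$ coprime and $B$ monic of degree $k>\deg D$. Then $\deg G=N-1-k$. By (5.4), $Q_j=G_jB$ and $\tilde Q_j=G_jD$ for a polynomial $G_j$, and
$$(\lambda-\alpha_j)\,G_j\,(B-\beta_j^*D)=(\lambda-\beta_j)\,G\,(B-\alpha_j^*D).$$
The polynomials $B-\beta D$ for different $\beta$ are coprime. So $B-\beta_j^*D$ divides $(\lambda-\beta_j)G$, and it has a common factor with $G$ of degree at least $k-1$. For $j=1,\dots,N$ these factors are pairwise coprime. Therefore
$$N(k-1)\le N-1-k,$$
which forces $k=1$. Since $Q(0)=0\ne\tilde Q(0)$, we obtain $B=\lambda$ and $Q=c\lambda\tilde Q$ with a constant $c$. Thus $z_i^*=cz_i$ at $m_i=n_i^*\pm\frac14$, for all $i$.

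Now take any $j$ and any $m_j$. The corners with this $m_j$ and with $m_i=n_i^*\pm\frac14$ for $i\neq j$ share their dual vertex. At this vertex the polynomial $Q-c\lambda\tilde Q$ vanishes at $2N-2$ nodes, and hence identically. By (5.3), $z_j^*(m_j)=cz_j(m_j)$.

Consequently, dual steps change $w_i$ by the same rule (5.2) as primal steps. So they preserve $Q$ as well. ∎

We now construct $\hat x$. By ii) and (5.3), the values of $Q$ at the ordered $z_i$ alternate in sign at one corner. So $Q$ has simple real roots $b_2=0,b_3,\dots,b_N$. None of them is a value of any $z_i$. Put
$$u_i=\frac1{z_i-1},\qquad a_1=0,\qquad a_k=\frac1{1-b_k}\quad\text{if }b_k\ne1,$$
and continue the sequences $u_i$ by generic values beyond the interior. Let $\hat x$ be the discrete confocal system with these data. It is central if no root equals $1$, and parabolic if one root, say $b_N$, does.

The $u_i$ are pairwise distinct, they differ from all $-a_k$, and they change at every step. So $\hat x$ is regular by (4.3). By (4.2), it satisfies i), with $\hat z_i=\hat z_i^*=(u_i+1)/u_i=z_i$.

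Formula (4.2) also shows that, for $k\ge2$, the $k$-th component of $\hat t_i$ is $1/(z_i-b_k)$ times a non-zero factor independent of $i$. Hence (4.1) gives
$$\sum_i\hat w_i=1,\qquad\sum_i\frac{\hat w_i}{z_i-b_k}=0\quad(k\ge2).$$
This means that $\hat Q=Q$, and therefore $\hat w_i=w_i$ at all corners.

Define $M_0$ by $t_i=M_0\hat t_i$ at one corner. Then $t_i^*=M_0^{-T}\hat t_i^*$ there, because either frame is determined by the other one and the $w_i$. Both relations persist under all steps, since the coefficients in (5.2) are the same for $x$ and $\hat x$.

Finally, Lemma 5.2 shows that $x_1=\mu\hat x_1$ on the interior of $\mathcal V$, with a constant $\mu\neq0$. So corresponding edges in $\mathcal V$ are related by $M=\mu M_0$. The last assertion follows from the symmetry of the hypotheses. ∎

In the setting of [4], where all pairs of dual sublattices are present, one and the same confocal system describes both $\mathcal V$ and $\mathcal V^*$.

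**Corollary 5.4.** *In Theorem 5.1, let $x$ be defined on all of $\mathcal U$, be regular and orthogonal on every pair of dual sublattices, and satisfy i) with $x_1,x_2>0$. Then also $x=\mu^*M^{-T}\hat x+b^*$ on the interior of $\mathcal V^*$, for some constants $\mu^*$ and $b^*$.*

*Proof.* Apply Lemma 5.3 to the pair shifted by $\frac12e_1$. The shift interchanges $z_1$ and $z_1^*$ and preserves the other $z_i,z_i^*$. Hence $c=1/c$. By ii) and the last equation of (5.1), $c>0$. Thus $z_i^*=z_i$, and Lemma 5.2 shows that $x_1$ is proportional to $\hat x_1$ on the interior of $\mathcal V^*$ as well. ∎

## 6. A discrete orthogonal system with only one factorizing coordinate

The discrete analog of Theorem 3.1 is false. The following example was suggested by the duality between hypergeometric integrals with opposite exponents [6] and by the coefficients of Macdonald's difference operators [12]. Its verification uses neither.

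**Theorem 6.1.** *For every $N\ge3$ there is a regular orthogonal net on $\mathbb Z^N\cup(\mathbb Z+\frac12)^N$ with the following properties:*

*i) $x_1$ is a product with non-vanishing factors and differences;*

*ii) no elementary quadrilateral has parallel opposite edges, and at some corner all $w_i$ are positive;*

*iii) the restriction to $\mathbb Z^N$ is not an affine image of a discrete confocal system.*

*Proof.* Choose real numbers $c_j$ with $2c_j\notin\mathbb Z$ and $c_j-c_l\notin\mathbb Z$ for $j\ne l$. Put
$$\zeta_j=n_j+c_j,\qquad P_n(\lambda)=\prod_j(\lambda-\zeta_j),$$
and write $\zeta_j^*$ for the values at $n^*$. For $n\in\mathbb Z^N$ and $k=1,\dots,N$ define
$$y_k(n)=\operatorname*{Res}_{\lambda=\zeta_k}\frac{P_n(0)}{\lambda P_n(\lambda)}.$$
The sum of these residues is $-1$.

Fix a function $\psi$ on $\bigcup_k(c_k+\mathbb Z)$ with $\psi(\lambda+\frac12)-\psi(\lambda-\frac12)=1/\lambda$. For $n^*\in(\mathbb Z+\frac12)^N$, let $G_{n^*}$ be $\psi$ plus a polynomial, chosen so that
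$$G_{n^*}(\lambda+\tfrac12)-G_{n^*}(\lambda-\tfrac12)=\frac{P_{n^*}(\lambda)}{\lambda P_{n^*}(0)}.$$
Put $y_k(n^*)=G_{n^*}(\zeta_k^*\pm\frac12)$; both signs give the same value.

Let $J$ be the orthogonal projection of $\mathbb R^N$ onto the hyperplane $\sum y_k=0$, which we identify with $\mathbb R^{N-1}$. The net is
$$x(n)=\Big(\frac{P_n(0)}{\sqrt N},\ Jy(n)\Big),\qquad x(n^*)=\Big(\frac1{\sqrt N\,P_{n^*}(0)},\ -Jy(n^*)\Big).$$
Property i) is clear.

Consider a corner. Replacing $n$ by $n+\sigma_ie_i$ changes $P_n(0)/(\lambda P_n(\lambda))$ by the increment of $P_n(0)$ times
$$R_i(\lambda)=\frac1{(\lambda-\zeta_i-\sigma_i)P_n(\lambda)}.$$
Thus $t_i=(1,\sqrt N J\tau_i)$, where $\tau_{ik}$ is the sum of the residues of $R_i$ on $c_k+\mathbb Z$. Note that $\sum_k\tau_{ik}=0$.

Replacing $n^*$ by $n^*-\sigma_je_j$ changes $P_{n^*}(\lambda)/(\lambda P_{n^*}(0))$ by the increment of $1/P_{n^*}(0)$ times $\prod_{l\ne j}(\lambda-\zeta_l^*)$. Hence it changes $G_{n^*}$ by the same increment times a polynomial $K_j$ with
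$$K_j(\lambda+\tfrac12)-K_j(\lambda-\tfrac12)=\prod_{l\ne j}(\lambda-\zeta_l^*),\qquad K_j=\frac{\lambda^N}{N}+\dots$$
At both ends of this edge, $y_k$ is the value of $G$ at $\zeta_k$. Thus $t_j^*=(1,-\sqrt NJ\tau_j^*)$ with $\tau_{jk}^*=K_j(\zeta_k)$.

The residues of $R_iK_j$ add up to $1/N$. Therefore
$$\sum_k\tau_{ik}\tau_{jk}^*=\frac1N-\frac{K_j(\zeta_i+\sigma_i)-K_j(\zeta_i)}{P_n(\zeta_i+\sigma_i)},\qquad\text{so that}\qquad \langle t_i,t_j^*\rangle=N\,\frac{\prod_{l\ne j}(\zeta_i^*-\zeta_l^*)}{\prod_{l\ne i}(\zeta_i+\sigma_i-\zeta_l)}.$$
This vanishes for $i\ne j$. For $i=j$ it gives
$$w_i=\frac1N\prod_{l\ne i,\ \sigma_l=\sigma_i}\Big(1+\frac{\sigma_i}{\zeta_i-\zeta_l}\Big).$$
So the net is orthogonal and regular, and all $w_i>0$ wherever all $|\zeta_i-\zeta_l|>1$.

Every step in a direction $j\ne i$ adds or removes one factor of $w_i$, and so changes its value. Parallel opposite edges would leave $t_i$, $t_i^*$ and hence $w_i$ unchanged. This proves ii).

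Finally, suppose that a non-zero affine function
$$\varphi=\mu P_n(0)+\nu+\sum_k\lambda_ky_k(n)$$
of $x(n)$ is a product on $\mathbb Z^N$. It is rational in $\zeta$. Up to a constant, it equals the product of its restrictions to the coordinate lines through a lattice point where $\varphi\ne0$. This identity holds on the lattice, and hence for all $\zeta$. So $\varphi$ has no pole along $\zeta_k=\zeta_l$.

Only $y_k$ and $y_l$ have a pole there, and their residues are opposite. Hence all $\lambda_k$ are equal, and $\varphi$ is an affine function of $x_1$ alone. An affine image of a confocal system, however, carries at least $N-1\ge2$ independent affine functions which are products. This proves iii). ∎

## 7. Degenerate confocal coordinate systems

We now let all coordinates be products or sums, but allow their factors to be constant or to have zeros. The answer is built recursively from the polynomials of Section 2. Different constituents always use disjoint sets of variables.

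- A *spherical family* is either the single polynomial $1$, or a list $(E_1Y^{(1)},\dots,E_rY^{(r)})$ with $d=r-1\ge1$, where the $Y^{(\nu)}$ are spherical families.
- A *central block* is a list of the same form with $d=r\ge1$.
- A *parabolic block* is a list $(-E_1Y^{(1)},\dots,-E_rY^{(r)},E_0)$ with $d=r+1\ge1$.
- A *tree system* is a concatenation of blocks.

Let the coordinates $x_k$ be products for $k\in\Pi$ and sums for $k\in\Sigma$, where $\Pi\sqcup\Sigma=\{1,\dots,N\}$. For a discrete net on $\mathcal U$ and any two vertices $n$ and $n^*=n+\frac12\sigma$, put
$$X_k=x_k(n)x_k(n^*)\quad(k\in\Pi),\qquad X_k=x_k(n)+x_k(n^*)\quad(k\in\Sigma).$$
These quantities depend only on the midpoint $m$. For a smooth net put $X_k=x_k^2$ and $X_k=2x_k$, respectively.

We call a smooth net *non-degenerate at one point* if its Jacobian is non-zero somewhere. For a discrete net we require a vertex $n$ at which the vectors $x(n+e_i)-x(n)$ are independent and $x_k(n+\frac12(1,\dots,1))\ne0$ for all $k\in\Pi$.

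**Theorem 7.1.** *Let $x$ be a smooth net on a box, or a discrete net on $\mathcal U$, which is non-degenerate at one point and whose coordinates are products or sums. Then $x$ is orthogonal if and only if, after a re-numbering and a Euclidean motion in the sum coordinates, $X$ is a tree system evaluated at functions $u_i(s_i)$, respectively $u_i(m_i)$. The entries $E_0$ correspond to the sum coordinates.*

*Proof.* We use the "discrete squares" of [4]. Each $X_k$ is the product or the sum of functions $F_i^k$ of one variable. These are $f(n_i)f(n_i^*)$ or $f(n_i)+f(n_i^*)$ in the discrete case, and $f^2$ or $2f$ in the smooth case. Put
$$\Phi=\sum_{k\in\Pi}X_k+\frac12\sum_{k\in\Sigma}X_k^2 .$$
In the smooth case, $\partial_i\partial_j\Phi=4\langle\partial_ix,\partial_jx\rangle$ for $i\ne j$. In the discrete case, with half-step differences $\Delta$, the scalar products of dual edges are exactly the quantities
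$$\Delta_i\Delta_j\Phi=\sum_{k\in\Pi}\Delta F_i^k\,\Delta F_j^k\prod_{l\ne i,j}F_l^k+\sum_{k\in\Sigma}\Delta F_i^k\,\Delta F_j^k .\tag{7.1}$$
So orthogonality means that $\Phi$ is a sum.

Expanding (2.1) at infinity, we find that $\sum_{k\ge1}E_k$ equals $1$ for $d=r-1$ and $E_0$ for $d=r$. For $d=r+1$ it equals $\sum_{i<j}u_iu_j$ plus an affine function. Thus the entries of a spherical family add up to $1$, and $\Phi$ is a sum for every tree system. This proves the "if" part. For the converse we first extend [4, Lemma 3.3].

**Lemma 7.2.** *For each $i$, the affine hull $\mathcal A_i$ of the values of $F_i=(F_i^1,\dots,F_i^N)$ is a line. In affine parameters $u_i$ on these lines, $X$ is a polynomial map with non-zero Jacobian, and $\partial_i\partial_j\Phi=0$ for $i\neq j$.*

*Proof.* Regard $X$ as a polynomial map on $\prod\mathcal A_i$. Let $V_i$ be the direction space of $\mathcal A_i$; it is spanned by the differences, respectively the derivatives, of $F_i$. The expression (7.1) and its smooth counterpart are linear in the two differentiated factors and affine in each of the others. So they vanish for all vectors of $V_i,V_j$ and all $F_l\in\mathcal A_l$.

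Where $X_k\neq0$ for all $k\in\Pi$, this says that the spaces $dX(V_i)$ are mutually orthogonal with respect to the non-degenerate form
$$\sum_{k\in\Pi}\frac{dX_k^2}{X_k}+\sum_{k\in\Sigma}dX_k^2 .\tag{7.2}$$
By non-degeneracy of the net, there are $\xi_i\in V_i$ such that the $dX(\xi_i)$ are independent at one point, and hence at a generic point. In particular, no $X_k$ vanishes identically. At a generic point, $dX$ is injective on $V_i$, and $dX(V_i)$ is orthogonal to $N-1$ independent vectors. Hence $\dim V_i=1$. ∎

Accordingly, we may write
$$X_k=c_k\prod_{i:\ k\in\Pi_i}(u_i+b_i^k)\quad(k\in\Pi),\qquad (X_k)_{k\in\Sigma}=g_0+\sum_iu_ig_i,$$
with *supports* $\Pi_i\subset\Pi$ and vectors $g_i\in\mathbb R^\Sigma$. The functions $X_k$ are functionally independent. We introduce two relations between the variables:

- $i\sim j$ if $i=j$, or if $\Pi_i=\Pi_j\ne\emptyset$ and an affine change of $u_j$ achieves $b_j=b_i$ and $g_j=g_i$;
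- $i\prec j$ if $\emptyset\neq\Pi_i\subset\Pi_j$, $g_i=0$, and on $\Pi_i$ the function $k\mapsto b_j^k$ is constant while $k\mapsto b_i^k$ is not.

The first is an equivalence relation. The second is a strict partial order on its classes.

**Lemma 7.3.** *Let $i\ne j$. If $\Pi_i\cap\Pi_j=\emptyset$, then $g_i\perp g_j$. Otherwise $i\sim j$, $i\prec j$ or $j\prec i$.*

*Proof.* We have
$$0=\partial_i\partial_j\Phi=\sum_{k\in\Pi_i\cap\Pi_j}\frac{X_k}{(u_i+b_i^k)(u_j+b_j^k)}+\langle g_i,g_j\rangle,\tag{7.3}$$
which proves the first claim.

At a generic point the $\partial_lX$ form an orthogonal basis for (7.2). The equations $\partial_l\partial_i\partial_j\Phi=0$, $l\ne i,j$, say that $\partial_i\partial_jX$ is orthogonal to these $\partial_lX$. Hence $\partial_i\partial_jX=\alpha\,\partial_iX+\beta\,\partial_jX$. In components,
$$\alpha(u_j+b_j^k)+\beta(u_i+b_i^k)=1\quad(k\in\Pi_i\cap\Pi_j),\qquad\alpha g_i+\beta g_j=0 .$$
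Moreover, $\alpha=0$ if $\Pi_i\not\subset\Pi_j$, and $\beta=0$ if $\Pi_j\not\subset\Pi_i$.

Let the supports intersect. Then $(\alpha,\beta)\ne(0,0)$. If $\alpha\beta\ne0$, these equations give $i\sim j$. If $\beta=0$, then $\Pi_i\subset\Pi_j$, $g_i=0$, and $b_j$ is constant on $\Pi_i$. Here $b_i$ is not constant, since otherwise (7.3) would give $\sum_{k\in\Pi_i}X_k=0$. So $i\prec j$. The case $\alpha=0$ is symmetric. ∎

Fix a class $C$, and normalize its variables so that they share the data $\Pi_C$, $b$ and $g$. Let $a_1,\dots,a_r$ be the distinct values of $b$, taken on the subsets $K_1,\dots,K_r$ of $\Pi_C$. Put
$$Z_\nu=\sum_{k\in K_\nu}X_k,\qquad Z_0=\sum_{k\in\Sigma}g^kX_k,\qquad R(\lambda)=\sum_{\nu=1}^r\frac{Z_\nu}{\lambda+a_\nu}+Z_0-|g|^2\lambda .$$

**Lemma 7.4.** *The functions $Z_\nu$ do not depend on $u_j$ unless $j\in C$ or $j\succ C$. Let $E_\nu$ be formed from the variables of $C$ and the $a_\nu$, after a common rescaling.*

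*a) If $C$ is maximal and $g\ne0$, then $|C|=r+1$, $|g|=1$, $Z_\nu=-E_\nu$ for $\nu\ge1$, and $Z_0=E_0+\mathrm{const}$.*

*b) If $C$ is maximal and $g=0$, then $|C|=r$ and $Z_\nu=E_\nu$ for $\nu\geq1$.*

*c) If $C$ is not maximal, then $|C|=r-1$ and $Z_\nu=E_\nu\cdot(Z_1+\dots+Z_r)$ for $\nu\geq1$.*

*Proof.* For $i\in C$, the derivative $\partial_i\Phi=R(u_i)+|g|^2u_i$ depends on $u_i$ only, and $\partial_i^2\Phi=|g|^2$. So $R(u_i)$ is a constant $\varrho$. It is the same for all $i\in C$, because
$$R(u_i)-R(u_j)=(u_j-u_i)\,\partial_i\partial_j\Phi=0.$$
Thus the variables of $C$ are roots of the polynomial $(R(\lambda)-\varrho)\prod(\lambda+a_\nu)$. Its degree $d$ equals $r+1$ if $g\ne0$, equals $r$ if $g=0\ne\varrho$, and equals $r-1$ if $g=0$ and $\varrho=0$. Hence $|C|\le d$.

Let $i\in C$ and $j\notin C$. By Lemma 7.3 there are three cases.

- If the supports are disjoint, no $Z_\nu$ depends on $u_j$.
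- If $j\prec C$, then $g_j=0$ and $\Pi_j$ lies in one $K_\nu$. Then $0=\partial_i\partial_j\Phi=\partial_jZ_\nu/(u_i+a_\nu)$, and again no $Z_\nu$ depends on $u_j$.
- If $j\succ C$, then $g=0$, and $u_j$ enters all $Z_\nu$ through one common linear factor. Differentiating $R(u_i)=\varrho$ with respect to $u_j$ gives $\varrho=0$.

If $C$ is maximal, then $Z_1,\dots,Z_r$, together with $Z_0$ if $g\ne0$, are independent functions of the variables of $C$. So $|C|=d$, and this number is $r+1$ or $r$. If $C$ is not maximal, the $r-1$ independent ratios $Z_\nu/Z_r$ depend only on the variables of $C$. So $|C|=d=r-1$.

In all cases, $R(\lambda)-\varrho$ is a multiple of the left-hand side of (2.1). The factor is $-|g|^2$, $-\varrho$ or $Z_1+\dots+Z_r$, respectively. In the first two cases a rescaling makes it $-1$. Comparison with (2.1) gives the formulas. ∎

It remains to assemble the classes. We claim that every set $K_\nu$ with at least two elements is the support of a class $C'\prec C$.

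A ratio of two different $X_k$ with $k\in K_\nu$ is non-constant, but it does not involve the variables $j\in C$ or $j\succ C$. So some class below $C$ has its support in $K_\nu$. Let $C'$ be maximal among such classes, and put $Z'=\sum_{k\in\Pi_{C'}}X_k$.

By Lemma 7.4, neither $Z'$ nor $Z_\nu$ depends on $u_j$ unless $j\succ C'$. For $j\in C'$, this uses that the $E$'s of $C'$ add up to $1$, in the form $\partial_jZ'=\partial_j\Phi=\varrho=0$. If $j\succ C'$, then Lemma 7.3 and the maximality of $C'$ give $j\in C$ or $j\succ C$. Such a variable enters all $X_k$, $k\in K_\nu$, through the same factor. Hence $Z'/Z_\nu$ is constant. Independence of the $X_k$ forces $\Pi_{C'}=K_\nu$, as claimed.

By Lemma 7.4 c) and induction, $(X_k/Z_\nu)_{k\in K_\nu}$ is a spherical family. The maximal classes have disjoint supports which cover $\Pi$. Their non-zero vectors $g$ are orthonormal by Lemmas 7.3 and 7.4. These vectors span $\mathbb R^\Sigma$, since all other $g_i$ vanish and the Jacobian is non-zero. After a Euclidean motion in $\mathbb R^\Sigma$, parts a) and b) of Lemma 7.4 exhibit $X$ as a tree system. ∎

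Kalnins and Miller [10] proved that the orthogonal coordinates in $\mathbb R^N$ in which the geodesic Hamilton–Jacobi equation separates are exactly those given by tree systems, locally and up to motions and re-parametrizations. We thus obtain the following.

**Corollary 7.5.** *Locally, an orthogonal coordinate system in $\mathbb R^N$ is separable if and only if, for a suitable choice of Cartesian axes, each Cartesian coordinate is a product or a sum.*

Solving the recursions of Section 4 for the linear factors of a tree system gives a discrete orthogonal analog of each of these coordinate systems.

**Remark 7.6.** If all coordinates are products and each depends on all variables, Theorem 7.1 leaves two possibilities. One is the central confocal system. The other is the cone $X_k=u_0E_k$ over a spherical confocal system, which for $N=2$ gives polar coordinates. The cone satisfies the hypotheses of [4, Theorems 3.1 and 5.2] and has to be added to their conclusions. It occurs when constants denoted there by $\rho_i$, by which the proofs divide, are zero.
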